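\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\title[Double ramification cycles and jet differentials]{Double ramification cycles, jet differentials, and tautological relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use double ramification cycles to turn invariant jet differentials into tautological classes on $\M_{g,1}$ that vanish on the boundary and are killed by $\psi$. These classes limit the possible tautological relations far above the middle degree of Faber's pairing. We deduce that the tautological ring of $\M_{g,1}$, modulo $\psi$ and tautological boundary classes, has a sharp transition. Its degree-$d$ part is zero for $g<3d/2$, and has dimension asymptotic to the number of partitions of $d$ for $g\geq 3d/2+Cd^{3/4}\log d$.
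\end{abstract}

\maketitle

\section{Introduction}

The double ramification cycle $\DR_g(a_1,\ldots,a_r)$ extends to $\M_{g,r}$ the locus of smooth pointed curves on which $\sum a_i[x_i]$ is a principal divisor. It is a rich source of tautological relations. Clader and Janda \cite{CJ} proved that Pixton's formula for it vanishes in degrees above $g$, and they derived these relations from the $3$-spin relations of \cite{Pixton,PPZ}.

Behind their second result lies the question of whether any other relations exist. On $\M_{g,r}$, further relations have now been found \cite{CKPPPS,OpenAI}. On the moduli space of smooth curves, where the $3$-spin relations become the Faber--Zagier relations, the question remains open:

\begin{conjecture}[\cite{PP}]
\label{conj}
The Faber--Zagier relations span all relations among the kappa classes on $\mathcal{M}_g$.
\end{conjecture}

To rule out a relation, one pairs it with a class that vanishes on the boundary. The classical examples are the multiples of $\lambda_g\lambda_{g-1}$ \cite{Faber}. In degree $d$, however, their tautological multiples detect at most $p(g-2-d)$ of the $p(d)$ dimensions spanned by kappa monomials, where $p$ is the partition function. Pixton \cite{Pixton25} recently disproved Faber's Gorenstein conjecture in genus $25$ through a computer search among the multiples of $\lambda_g\lambda_{g-2}$. He reports that this search finds nothing when $d>(g-1)/2$.

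Here we show that double ramification cycles also produce classes of this kind, in great numbers. Adapting Pixton's term, we call a tautological class $\gamma\in H_{2d}(\M_{g,1})$ a \emph{detector} if $\psi\gamma=0$ and $\gamma$ pulls back to zero on every boundary divisor. Let $D_g^d$ be the space of these, and call $g-d$ their \emph{level}. Attaching two curves to a three-pointed line makes $D=\Q\oplus\bigoplus_{g\geq1,d}D_g^d$ a commutative algebra.

Let $\J=\bigoplus_m\J_m$ be Demailly's algebra of invariant jet differentials in dimension two \cite{Demailly}. Its elements of weight $m$ are the polynomials in the derivatives $x',y',x'',y'',\ldots$ of a plane curve that are multiplied by $(\phi')^m$ under a reparameterization $\phi$. Let $\Lambda=\Q[h_1,h_2,\ldots]$. We give level $i$ to $h_i$, and level $m+a$ to an element of $\J_m$ of degree $a$ in the derivatives of $y$. Our main result is the following:

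\begin{theorem}
\label{main}
There is an injective algebra homomorphism $\J\to D$. Moreover, for all $m\geq0$ and $n\geq1$, the level-$n$ part of $\J_m\otimes\Lambda$ has a filtration whose $d$th graded piece embeds in $D^d_{n+d}$. In particular, there is a constant $C$ such that, for all $n\geq2$,
\[\sum_d\dim D^d_{n+d}\geq\frac{p(2n)}{n^C}.\]
\end{theorem}

For comparison, the tautological multiples of $\lambda_g\lambda_{g-1}$ of level $n$ span at most $n\,p(n)$ dimensions in any one genus.

To prove the theorem, we regard classes on $\M_{g,2}$ as operators, composed by gluing. Generating series in a variable $\eps$ built from $\lambda_g\DR_g(1,-1)$ commute with one another, and restriction to the boundary acts on them by a commutator. They behave like functions on a spectral curve. Closing a chain of such cycles into a loop gives a vector field on this curve, and restriction to the boundary only rescales that vector field. Invariant jet differentials are therefore rescaled as well. Both the commutator and the rescaling vanish at $\eps=0$, so leading coefficients in $\eps$ are detectors.

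We apply the construction to tautological relations. Let $K_g^d$ be the quotient of the degree-$d$ tautological cohomology of $\M_{g,1}$ by the tautological multiples of $\psi$ and the pushforwards of tautological classes from the boundary. Equivalently, $K_g^d$ is the space of kappa polynomials of degree $d$ modulo the pure kappa parts of \emph{all} tautological relations on $\M_{g,1}$, whether or not they are $3$-spin relations.

\begin{theorem}
\label{main2}
There is a constant $C$ such that, for all $d\geq2$:
\begin{enumerate}
\item $K_g^d=0$ if $g<\frac32d$, already by the $3$-spin relations;
\item $\dim K_g^d\geq p(d)/d^C$ if $g\geq\frac32d+C\sqrt d\log d$;
\item $\dim K_g^d\geq(1-\frac1d)\,p(d)$ if $g\geq\frac32d+Cd^{3/4}\log d$.
\end{enumerate}
\end{theorem}

Thus, outside a window of width $O(d^{3/4}\log d)$, the $3$-spin relations predict $\dim K_g^d$ either exactly or up to a factor tending to one. The theorem also holds for the analogue of $K_g^d$ in the Chow ring, which surjects onto $K_g^d$ and satisfies the $3$-spin relations by \cite{Janda}. Pulling back relations shows that (2) and (3) hold for the tautological ring of $\M_g$ modulo tautological boundary classes.

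\begin{remark}
These results fall short of Conjecture~\ref{conj} in two ways. The lower bounds are not exact. Also, Theorem~\ref{main2} does not exclude a relation on $\mathcal{M}_g$ whose extension to $\M_g$ requires non-tautological boundary terms, although Faber and Pandharipande \cite{FP} conjecture that there are none. Theorem~\ref{main} has no such caveat, since its classes vanish on the boundary in cohomology.
\end{remark}

\begin{remark}
Several ingredients are known. The commutativity in Lemma~\ref{basic} is the quadratic part of Buryak's double ramification hierarchy \cite{Buryak}, and \eqref{recursion} is a form of the Buryak--Rossi recursion \cite{BR}. Chains of the classes $\lambda_g\DR_g(1,-1)$ were studied in \cite{BHS}. Blot, Shadrin and Singh \cite{BSS}, building on work of Oberdieck and Pixton, showed that closed necklaces of them give multiples of $\lambda_g\lambda_{g-1}$. Classes vanishing on the boundary are called minimal in \cite{PZ}.
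\end{remark}

\subsection{Outline of the paper}

Section~\ref{preliminaries} recalls the facts we need about double ramification cycles and sets up a tensor notation for gluing. Section~\ref{operators} constructs the commuting operators and their derivation. In Section~\ref{jets}, we evaluate jet differentials on them and prove Theorem~\ref{main}. Section~\ref{3spin} proves Theorem~\ref{main2}, apart from an estimate on random partitions that is left to the Appendix.

\section{Preliminaries on double ramification cycles and gluing}
\label{preliminaries}

Homology and cohomology have rational coefficients and are identified by Poincar\'e duality. We use the classes $\kappa_j=\pi_*\psi_{r+1}^{j+1}$ on $\M_{g,r}$, which pull back additively under gluing maps. Pullbacks of tautological classes under gluing maps have tautological K\"unneth decompositions \cite{GP}.

\subsection{The double ramification cycle}

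For a tuple $\mathbf a=(a_1,\ldots,a_r)$ of integers with sum zero, set
\[L_g(\mathbf a)=\lambda_g\DR_g(\mathbf a).\]
This is a tautological class of complex dimension $g-3+r$. The following standard properties come from Hain's formula \cite{Hain,MW}.

The class $L_g(\mathbf a)$ is a homogeneous polynomial of degree $2g$ in $\mathbf a$. In particular, it is even in $\mathbf a$, and it vanishes at $\mathbf a=0$ if $g>0$. Appending a zero to $\mathbf a$ amounts to pulling back under a forgetful map. The pullback of $L_g(\mathbf a)$ to the nonseparating divisor is zero, and its pullback to a separating divisor is
\begin{equation}
\label{split}
L_{g-h}(\mathbf a|_S,-a_S)\otimes L_h(\mathbf a|_{S^c},a_S),\qquad a_S=\sum_{i\in S}a_i.
\end{equation}

Let $L^{S,h}$ be the pushforward of \eqref{split} to $\M_{g,r}$, taken to be zero if a factor is unstable. Theorems 4 and 5 of Buryak--Shadrin--Spitz--Zvonkine \cite{BSSZ}, multiplied by $\lambda_g$, state that if $a_i\neq0$, then
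\begin{equation}
\label{B1}
(2g-2+r)\,a_i\psi_iL_g(\mathbf a)=\sum_{S\ni i}\sum_h(2h-1+|S^c|)\,a_SL^{S,h},
\end{equation}
and that if, in addition, $a_l=0$, then
\begin{equation}
\label{B2}
a_i\psi_iL_g(\mathbf a)=\sum_{S\ni i,\;S\not\ni l}\;\sum_h a_SL^{S,h}.
\end{equation}

\subsection{Tensors}

A \emph{tensor} with a set of labels $I$ is a linear combination of tautological classes on moduli spaces of possibly disconnected stable curves marked by $I$, with at least one marking on each connected component. We also allow two formal components of genus zero and dimension zero: $\one$, with one label, and $\eta$, with two.

Two labels are \emph{contracted} by pushing forward under the gluing map. Contraction with $\eta$ renames a label. Contraction with $\one$ is pushforward under the forgetful map, with the convention that it takes $[\M_{0,3}]$ to $\eta$ and $\eta$ to $\one$. Contractions commute, because the corresponding maps do. None of the contractions below produces a component without labels.

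This permits the notation of linear algebra. A \emph{vector} is a tensor with one distinguished label and an \emph{operator} is a tensor with two. Any further labels are parameters. Operators are composed by contraction, and $\eta$ is the identity. The transpose exchanges the two distinguished labels, and the trace $\Tr$ contracts them.

\subsection{Restriction to the boundary}

Fix two new labels $\bullet$ and $\circ$, which are never contracted, and define a symmetric operator with distinguished labels $1,2$ by
\[E=\eta_{1\bullet}\eta_{\circ2}+\eta_{1\circ}\eta_{\bullet2}.\]
Let $\xi$ be the map that glues $\bullet$ to $\circ$. Its domain is the stack of stable curves with a chosen node and an ordering of its branches. For a class $\alpha$ on $\M_{g,I}$, set
\begin{equation}
\label{delta}
\delta\alpha=\xi^*\alpha-\sum_{i\in I}E_i(\psi_i\alpha),
\end{equation}
where $E_i$ means that $E$ is applied at the label $i$. Set $\delta\one=\delta\eta=0$. This is essentially the first of Lee's invariance operators \cite{Lee,FSZ}.

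From now on, we discard every term in which $\bullet$ or $\circ$ is the label of a component $\one$. Such terms span a subspace that is preserved by contractions, and none of them occurs in \eqref{delta}. Hence a tautological class $\gamma$ on $\M_{g,1}$ is a detector exactly when $\delta\gamma=0$.

\begin{lemma}
\label{leibniz}
If a connected tensor is obtained from connected tensors by contractions, then $\delta$ acts on it by the Leibniz rule.
\end{lemma}

\begin{proof}
Suppose first that markings $i$ and $j$ are glued. The node chosen by $\xi$ is either a different node, which gives the term $\xi^*$ applied before gluing, or the new node. In the second case, each of the two orderings of the branches contributes the excess class $-\psi_i-\psi_j$. These are the $i$th and $j$th terms of the sum in \eqref{delta}, after contraction.

Next, let $\pi$ forget a marking $i$, with stable target. Then $\pi_*\xi^*\alpha$ differs from $\xi^*\pi_*\alpha$ by the contributions of the divisors $\Delta_{ij}$ on which $i$ meets another marking $j$. These contributions are $E_j(\alpha|_{\Delta_{ij}})$. They cancel against the correction terms in
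\[\pi_*(\psi_j\alpha)=\psi_j\pi_*\alpha+\alpha|_{\Delta_{ij}}.\]
The remaining term $E_i(\psi_i\alpha)$ is discarded once it is contracted with $\one$. The unstable cases hold because $\delta[\M_{0,3}]=0$.
\end{proof}

In particular, $D$ is closed under the product defined in the introduction.

\section{A commutative algebra of double ramification cycles}
\label{operators}

\subsection{The operators}

Define power series of symmetric operators by
\[A=\sum_{g\geq1}\eps^gL_g(1,-1),\qquad M_v=\sum_{g\geq0}\eps^gL_g(1,-1,0),\qquad H_i=\eps^{-i}\kappa_{i-1}A,\]
where $i\geq1$ and the parameter $v$ is the third marking. No negative powers of $\eps$ occur in $H_i$, for dimension reasons. Write $M^\psi_v=\psi_vM_v$, and set
\[X=AE-EA.\]
The operator $X$ is antisymmetric and divisible by $\eps$.

\begin{lemma}
\label{basic}
The operators $M_u$, $M^\psi_u$ and $H_i$ commute with $M_v$. Furthermore,
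\[\delta H_i=[X,H_i],\qquad \delta M_v=[X,M_v]-M^\psi_{Ev}.\]
\end{lemma}

\begin{proof}
Apply \eqref{B2} at the first marking of $(1,-1,0,0)$, once with $l=3$ and once with $l=4$. The difference of the two formulas is $M_uM_v=M_vM_u$. Multiplying by $\psi_u$ gives the claim for $M^\psi_u$. Multiplying by $\psi_u^i$ and forgetting $u$ gives the claim for $H_i$.

Applied to $(1,-1,0)$, formula \eqref{B2} gives $\psi_1M_v=AM_v$, and by symmetry $\psi_2M_v=M_vA$. If $\pi$ forgets $v$, then $\psi_1\psi_v=(\pi^*\psi_1)\psi_v$. Multiplying by $\psi_v^i$ and pushing forward therefore gives $\psi_1H_i=AH_i$ and $\psi_2H_i=H_iA$.

By \eqref{split}, only divisors that separate the first two markings contribute to $\xi^*H_i$ or $\xi^*M_v$. Thus
\[\delta H_i=AEH_i+H_iEA-EAH_i-H_iAE=[X,H_i].\]
The computation for $M_v$ is the same, with one more term from the label $v$.
\end{proof}

The operator $U$ defined by $Uv=M_v\one$ is the identity modulo $\eps$, so it is invertible. Set $N_v=M_{U^{-1}v}$. Then $N_v\one=v$.

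Let $\A$ consist of the series of operators, with parameters allowed, that commute with $M_v$. For $f\in\A$, we have
\[fv=fN_v\one=N_vf\one=N_vN_{f\one}\one=N_{f\one}v.\]
It follows that
\begin{equation}
\label{cyclic}
f=N_{f\one},\qquad fN_v=N_{fv}.
\end{equation}
In particular, the elements of $\A$ are symmetric and commute with each other.

\subsection{The derivation}

Let a dot denote $d/d\eps$. For $f\in\A$, define
\[\partial f=N_v\Tr(N_v\dot f)\in\A,\]
where the two labels $v$ are contracted. This formula is modeled on the trace of differential forms under a finite flat map \cite{Angeniol}. We also write $\delta'f=\delta f-[X,f]$, and we set $\omega=2N_{X\one}$. Note that $\omega$ is divisible by $\eps$.

\begin{lemma}
\label{derivation}
The map $\partial$ is a derivation of $\A$. If $f$ and $\delta'f$ lie in $\A$, then
\[\delta'(\partial f)=\partial(\delta'f)+\omega\,\partial f.\]
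\end{lemma}

\begin{proof}
By \eqref{cyclic} and the cyclic invariance of the trace,
\[\partial(f_1f_2)=N_v\Tr(N_{f_2v}\dot f_1)+N_v\Tr(N_{f_1v}\dot f_2).\]
Since $f_1$ and $f_2$ are symmetric, they can be moved across the contraction of $v$. The result is $f_2\,\partial f_1+f_1\,\partial f_2$.

By Lemma~\ref{basic}, the operator $\delta'N_v=M_{\delta(U^{-1})v}-M^\psi_{EU^{-1}v}$ lies in $\A$. Applying $\delta$ to $N_v\one=v$ shows that it sends $\one$ to $-Xv+N_vX\one$. Hence \eqref{cyclic} gives
\[\delta N_v=[X,N_v]-N_{Xv}+\tfrac12\omega N_v.\]
We also have
\[\delta\dot f=[X,\dot f]+[\dot X,f]+\tfrac{d}{d\eps}\delta'f.\]
Now expand $\delta(\partial f)$ by Lemma~\ref{leibniz}. The commutators with $X$ inside the trace cancel, and the one outside gives $[X,\partial f]$. The two terms containing $N_{Xv}$ cancel because $X$ is antisymmetric. The trace of $N_v[\dot X,f]$ vanishes because $f$ commutes with $N_v$. What remains is $\omega\,\partial f+\partial(\delta'f)$.
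\end{proof}

To keep track of degrees, we say that a series has \emph{type} $(n,c)$ if its $\eps^j$-coefficient has dimension $c+j$ and genus $n+c+j$. Types add under composition. The series $N_v$, $H_i$ and $\eps$ have types $(0,0)$, $(i,0)$ and $(0,-1)$, respectively, and $\partial$ adds $(1,1)$ to the type.

\section{Jet differentials and detectors}
\label{jets}

\subsection{The construction}

Set $y_j=d^jy/dx^j$, a polynomial in the derivatives of $x$ and $y$ divided by $(x')^{2j-1}$. Taking $x$ as the parameter shows that each $J\in\J_m$ can be written uniquely as
\begin{equation}
\label{JP}
J=(x')^mP(y_1,y_2,\ldots)
\end{equation}
for a polynomial $P$. Conversely, any expression \eqref{JP} without a pole along $x'=0$ lies in $\J_m$. By rescaling $x$ and $y$, one sees that $\J_m$ is spanned by elements for which $P$ is homogeneous of some degree $a$ and some weight $w$, where $y_j$ has weight $j$.

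For such an element, let $J(\eps,H_1)\in\A$ be obtained by substituting $\partial^j\eps$ for $x^{(j)}$ and $\partial^jH_1$ for $y^{(j)}$. It has type $(m+a,w)$. Define a linear map $Y\colon\J_m\otimes\Lambda\to\A$ by
\[Y(J\otimes h_{i_1}\cdots h_{i_k})=\eps^wJ(\eps,H_1)H_{i_1}\cdots H_{i_k}.\]
It takes elements of level $n$ to series of type $(n,0)$.

\begin{lemma}
\label{leading}
Let $F\in\J_m\otimes\Lambda$ have level $n\geq1$, and suppose that $Y(F)=\eps^df+O(\eps^{d+1})$. Then $\gamma=f\one$ lies in $D^d_{n+d}$, and $f$ is obtained by gluing $\gamma$ to $[\M_{0,3}]$.
\end{lemma}

\begin{proof}
The derivation $\delta'$ kills $\eps$ and every $H_i$. By Lemma~\ref{derivation}, it acts on their iterated derivatives as the first-order variation caused by replacing $\partial$ with $(1+\omega)\partial$. This is an infinitesimal reparameterization, under which $J$ varies by $m\omega J$. That statement is a polynomial identity in the derivatives of $x$, $y$ and $\omega$, so it is valid in $\A$. Therefore
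\[\delta Y(F)=[X,Y(F)]+m\,\omega\,Y(F).\]
Since $X$ and $\omega$ are divisible by $\eps$, the right-hand side is $O(\eps^{d+1})$. Thus $\delta f=0$, and so $\delta\gamma=0$. The last assertion is the $\eps^d$-coefficient of $Y(F)=N_{Y(F)\one}$.
\end{proof}

\subsection{Computation of integrals}

We next show that $Y$ is injective. For a class $\alpha$ on a moduli space of stable curves, set
\[\ev(\alpha)=\int\alpha\cdot\exp\Big(\sum_{j\geq1}s_j\kappa_j\Big)\in\Q[s_1,s_2,\ldots],\]
and set $\ev(\eta)=1$. The map $\ev$ is multiplicative under gluing, and is unchanged by gluing two markings of one curve. It need not respect contraction with $\one$, but the coefficients of $U$ are themselves stable classes or $\eta$, and $Y(F)$ is built from $M$, $U$ and the $H_i$ by gluing alone.

Let $\nu=\ev(N_v)=1+O(\eps)$. Then $\ev(\partial f)=\nu^2\frac{d}{d\eps}\ev(f)$, so \eqref{JP} gives
\begin{equation}
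\label{evJ}
\ev(J(\eps,H_1))=\nu^{2m}P\Big(\frac{d}{d\eps}\ev(H_1),\frac{d^2}{d\eps^2}\ev(H_1),\ldots\Big).
\end{equation}

\begin{lemma}
\label{independent}
The series $\ev(H_i)$ for $i\geq1$, together with the derivatives of $\ev(H_1)$ of all positive orders, are algebraically independent over $\Q(\eps)$. In particular, $\ev\circ Y$ is injective on $\J_m\otimes\Lambda$. Moreover, $s_j$ occurs with nonzero coefficient in the $\eps^j$-coefficient of $\ev(H_1)$.
\end{lemma}

\begin{proof}
Put $\eps=k^2$ and $u_i=\ev(\kappa_{i-1}A)=\eps^i\ev(H_i)$. We first claim that
\begin{equation}
\label{recursion}
\frac{d}{dk}(ku_{i+1})=u_i\,\frac{d}{dk}(ku_1)\qquad(i\geq1).
\end{equation}
Consider the polynomial in $k$ and $c$ given by
\[u_{i,g}(c)=\int L_g(k,-k-c,c)\,\psi_3^i\exp\Big(\sum_js_j(\kappa_j-\psi_3^j)\Big).\]
We have $u_i=\sum_gu_{i,g}(0)$. Apply \eqref{B1} at the third marking. The terms with $S=\{3\}$ are divisible by $c^3$, while $S=\{1,3\}$ and $S=\{2,3\}$ give
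\[(2g+1)\,c\,u_{i+1,g}(c)\equiv\sum_{h\geq1}2h\big((k+c)^{2h+1}-k^{2h+1}\big)\ev(L_h(1,-1))\,u_{i,g-h}(c)\]
modulo $c^3$. Dividing by $c$, setting $c=0$ and summing over $g$ proves \eqref{recursion}.

Since $\int L_1(1,-1)=1/24$, it follows that
\[u_i\big|_{s=0}=\alpha_ik^{2i},\qquad\alpha_i=\frac{1}{4^i(2i+1)!!}.\]
In other words, $\int\kappa_{g-1}L_g(1,-1)=\alpha_g$. For $g\geq2$, the coefficient of the monomial $s_{g-1}$ in $u_1$ is therefore $2g\alpha_gk^{2g}$. This proves the last assertion.

Write the coefficient of $s_{g-1}$ in $u_i$ as $2g\alpha_gk^{2g+2i-2}c_i$, and put $z=2g+1$. Linearizing \eqref{recursion} gives $c_1=1$ and $(z+2i)c_{i+1}=c_i/4+z\alpha_i$. The solution is
\[c_i=\frac{1}{z-1}\left(z\alpha_{i-1}-\frac{1}{4^{i-1}(z+2)(z+4)\cdots(z+2i-2)}\right).\]
For $i\geq2$, this has a pole at $z=2-2i$, which no earlier $c_j$ has. For the $j$th derivative of $u_1$ in $\eps$, the factor corresponding to $c_i$ is the polynomial $g(g-1)\cdots(g-j+1)$.

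These rational functions of $g$ are linearly independent, and they remain so on the integers $g\geq2$. Hence the $u_i$ and the derivatives of $u_1$, viewed as power series in $s$ over $\Q(\eps)$, have independent linear parts. They are therefore algebraically independent. Passing from $u_i$ to $\ev(H_i)$ is an invertible linear change over $\Q(\eps)$. Injectivity now follows from \eqref{evJ}.
\end{proof}

\subsection{Counting jet differentials}

We will use the Hardy--Ramanujan formula $p(d)\sim e^{\pi\sqrt{2d/3}}/(4\sqrt3\,d)$.

\begin{lemma}
\label{count}
There is a constant $C$ such that, for each $n\geq2$, the level-$n$ part of $\J_m\otimes\Lambda$ has dimension at least $p(2n)/n^C$ for some $m$.
\end{lemma}

\begin{proof}
Let $\ell$ be large, and set
\[a=\lceil\sqrt\ell\log\ell\rceil,\qquad w=\ell+a,\qquad m=\ell+2a.\]
Since $\pi/\sqrt6>1$, we have $\ell\,p(\ell-a)=o(p(\ell))$. Monomials in the $y_j$ of degree $a$ and weight $w$ correspond to partitions of $\ell$ with at most $a$ parts. There are at least $p(\ell)-\ell\,p(\ell-a)$ of these.

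For a combination $P$ of these monomials, the order of the pole along $x'=0$ can be read off from the curves
\[x=bt+t^2,\qquad y=\sum_{i\geq1}e_it^i\]
at $t=0$, as $b\to0$. Indeed, if the order is $m'>0$, then $(x')^{m'}P$ is an invariant polynomial that does not vanish identically on $x'=0$, and a general complex jet with $x'=0$ can be reparameterized so that $x=t^2$.

On these curves, $y_j$ is a combination of the terms $e_ib^{i-2j}$. Thus $P$ is a combination of the terms $e_{i_1}\cdots e_{i_a}b^{i_1+\cdots+i_a-2w}$. Its pole has order at most $m$ as soon as the terms with $i_1+\cdots+i_a<\ell$ vanish. This imposes at most $\ell\,p(\ell-a)$ linear conditions. Hence the part of $\J_m$ of level $m+a=\ell+3a$ has dimension at least $p(\ell)/2$.

For large $n$, take the largest $\ell$ with $2\ell+3a\leq n$. Tensoring with the part of $\Lambda$ of level $n-\ell-3a$ gives dimension at least $p(\ell)^2/2$. Since $4\ell=2n-O(\sqrt n\log n)$, this is at least $p(2n)/n^C$. The finitely many remaining $n$ are handled by taking $m=0$ and enlarging $C$.
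\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Filter the level-$n$ part of $\J_m\otimes\Lambda$ by the order of vanishing of $Y(F)$ in $\eps$. By Lemma~\ref{independent}, every nonzero element has finite order. By Lemma~\ref{leading}, the $d$th graded piece embeds in $D^d_{n+d}$. The inequality then follows from Lemma~\ref{count}.

The homomorphism $\J\to D$ sends $J$ to the constant term of $J(\eps,H_1)\one$. This is a detector by Lemma~\ref{leading} with $d=w$, and the same lemma shows that the map is multiplicative. It preserves levels.

An element of level $n$ has the form $\sum_m(x')^mP_m$, where $P_m$ is homogeneous of degree $n-m$. By \eqref{evJ}, applying $\ev$ to its image gives $\sum_mP_m$, evaluated on the derivatives of $\ev(H_1)$ at $\eps=0$. By Lemma~\ref{independent}, the $j$th of these is a nonzero multiple of $s_j$ plus a polynomial in $s_1,\ldots,s_{j-1}$. So the image vanishes only if every $P_m$ does.
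\end{proof}

\section{Comparison with the $3$-spin relations}
\label{3spin}

We record a linear functional on kappa polynomials of degree $d$ by its value $\varphi(s)$ on $\exp(\sum s_j\kappa_j)$. This is a homogeneous polynomial of degree $d$, where $s_j$ has degree $j$.

\subsection{The vanishing range}

The $3$-spin relations involve the series
\[B_0=\sum_{i\geq0}b_iT^i,\qquad B_1=\sum_{i\geq0}\frac{1+6i}{1-6i}\,b_iT^i,\qquad b_i=(-1)^i\frac{(6i)!}{(2i)!(3i)!}.\]
Let $G_0,G_1,G_2,G_3,\ldots$ denote $B_0,B_1,TB_0,TB_1,\ldots$. Set $G=G_0+\sum_{j\geq1}t_jG_j$, and give the variable $t_j$ weight $\lfloor3j/2\rfloor$.

Let $t^\mu$ be a monomial of weight $W$, and let $a\in\{0,1\}$. By \cite{Pixton,PPZ}, whenever $3d-g-W-a$ is positive and odd, there is a $3$-spin relation on $\M_{g,1}$ whose non-boundary term is the degree-$d$ part of the $t^\mu$-coefficient of
\[B_a(\psi)\exp\Big(-\sum_{j\geq0}\kappa_j\,[T^j]\log G\Big).\]
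If $W<3d-g$, then one of the two values of $a$ is allowed, and both give the same expression at $\psi=0$. The factor coming from $\kappa_0$ is an invertible series in $t$. Consequently, if $\varphi$ annihilates these relations, then
\begin{equation}
\label{FZ}
\varphi\big(s_j=-[T^j]\log G\big)\ \text{ has no term of weight less than }3d-g.
\end{equation}

\begin{lemma}
\label{pade}
For each $k\geq0$, the series $G_0,\ldots,G_k$ are linearly independent modulo $T^{k+1}$.
\end{lemma}

\begin{proof}
We have $b_i/b_{i-1}=-12(6i-1)(6i-5)/i$. It follows that $[T^i]G_j/b_i$ is given, for all integers $i\geq0$, by a rational function of $i$ that is bounded at infinity. Its poles are simple and lie among the first $j$ terms of $\frac16,\frac56,\frac76,\frac{11}6,\ldots$, and for $j\geq1$ the $j$th term is a pole. A nontrivial combination of these functions for $j\leq k$ is therefore nonzero, with a numerator of degree at most $k$. It cannot vanish at all of $0,1,\ldots,k$.
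\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(1)]
Suppose that $\varphi\neq0$ satisfies \eqref{FZ}. We may write $\varphi$ as a polynomial of degree $d$ in the coefficients $F_i$ of $\exp(-\sum s_jT^j)$. In \eqref{FZ}, these become the coefficients of $G/G|_{T=0}$.

By Lemma~\ref{pade}, the leading principal minors of $(\partial F_i/\partial t_j)_{i,j\geq1}$ at $t=0$ are nonzero. Hence there are new coordinates $z_k$, affine-linear in $F_1,\ldots,F_k$, such that
\[z_k=t_k+(\text{linear terms in }t_{k+1},t_{k+2},\ldots)+(\text{nonlinear terms}).\]
Every monomial $z_{k_1}\cdots z_{k_l}$ of $\varphi$ has $\sum k_i\leq d$. Among those with the fewest factors, choose one with $\sum k_i$ minimal. No other monomial contributes to $t_{k_1}\cdots t_{k_l}$, so this term occurs in \eqref{FZ}. Its weight is at most $3d/2$. Thus $3d-g\leq3d/2$, that is, $g\geq3d/2$.
\end{proof}

\subsection{Numerical detectors}

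Call a tensor \emph{numerically trivial} if it pairs to zero with all tautological classes. Numerically trivial tensors are preserved by $\delta$ and by contraction with arbitrary tensors, by the projection formula and the tautological K\"unneth decomposition.

A \emph{numerical detector} is a tautological class $\gamma\in H_{2d}(\M_{g,1})$ for which $\delta\gamma$ is numerically trivial. Pairing with such a class defines a functional on $K_g^d$, recorded by $\ev(\gamma)$. Let $\Phi_g^d$ be the space of polynomials obtained in this way, and let $\Phi_g=\bigoplus_d\Phi_g^d$. Then
\[\dim\Phi_g^d\leq\dim K_g^d\leq p(d).\]

\begin{lemma}
\label{Phi}
The spaces $\Phi_g$ have the following properties.
\begin{enumerate}
\item $\Phi_g\Phi_h\subset\Phi_{g+h}$, and $\Phi_g$ is preserved by each $\partial/\partial s_j$.
\item $1\in\Phi_1$, and $\Phi_{3j}^j$ contains $s_j$ plus a polynomial in $s_1,\ldots,s_{j-1}$.
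\item $\sum_d\dim\Phi_{n+d}^d\geq p(2n)/n^C$ for all $n\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Numerical detectors are closed under products and under multiplication by kappa classes, which gives (1). For (2), take the images in $D$ of $x'$ and $(x')^{2j-1}y_j$.

For (3), work modulo numerically trivial tensors. Lemma~\ref{leading} and its proof remain valid. The map $Y$ remains injective, because $\ev$ kills numerically trivial tensors. Thus the graded pieces of the filtration by order in $\eps$ embed in the spaces of numerical detectors modulo numerically trivial classes. Since $K_g^d$ is spanned by kappa monomials, a numerical detector with $\ev(\gamma)=0$ is numerically trivial. So the $d$th graded piece embeds in $\Phi^d_{n+d}$, and Lemma~\ref{count} applies.
\end{proof}

\subsection{The lower bounds}

For partitions $\lambda$ and $\mu$, viewed as multisets, let $|\lambda\setminus\mu|$ be the sum of the parts of $\lambda$ that remain after removing those shared with $\mu$. The following estimate is proved in the Appendix.

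\begin{lemma}
\label{concentration}
For each $C_1$ there is a $C_2$ with the following property. If $d$ is large and $S$ is a set of at least $p(d)/d^{C_1}$ partitions of $d$, then all but $p(d)/d$ partitions $\lambda$ of $d$ satisfy $|\lambda\setminus\mu|\leq C_2d^{3/4}\log d$ for some $\mu\in S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main2}(2) and (3)]
By Lemma~\ref{Phi}, the spaces $\Phi_g^d$ increase with $g$ and have dimension $p(d)$ once $g\geq3d$. After enlarging $C$, we may therefore assume that $d$ is large.

Let $n=\lfloor d/2\rfloor$. By part (1) of the theorem, $\Phi^{d_0}_{n+d_0}=0$ for $d_0>2n$. By Lemma~\ref{Phi}(3), there is then a degree $d_0\leq2n$ with
\[\dim\Phi^{d_0}_{n+d_0}\geq p(d)/d^{C_1},\]
for a constant $C_1$. The left-hand side is at most $p(d_0)$, which forces $d-d_0=O(\sqrt d\log d)$. Since $s_1\in\Phi_3$, multiplication by $s_1^{d-d_0}$ embeds this space in $\Phi^d_{g_0}$, where
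\[g_0=n+d_0+3(d-d_0)\leq\tfrac32d+O(\sqrt d\log d).\]
This proves (2).

Order monomials lexicographically with $s_1<s_2<\cdots$, and identify them with partitions. Let $S_g$ be the set of leading monomials of elements of $\Phi_g$. By Lemma~\ref{Phi}, we have $S_gS_h\subset S_{g+h}$ and $s_j\in S_{3j}$, and every divisor of an element of $S_g$ lies in $S_g$. Consequently,
\[\mu\in S_{g_0}\quad\Longrightarrow\quad\lambda\in S_{g_0+3|\lambda\setminus\mu|}\]
for every partition $\lambda$. Applying Lemma~\ref{concentration} to the partitions of $d$ in $S_{g_0}$ proves (3).
\end{proof}

\appendix

\section{Concentration for random partitions}

We prove Lemma~\ref{concentration} by combining Fristedt's model of random partitions \cite{Fristedt} with a standard martingale argument.

Let $\Pi(q)=\prod_{j\geq1}(1-q^j)^{-1}$, and recall that
\[\log\Pi(e^{-t})=\frac{\pi^2}{6t}+\frac12\log\frac{t}{2\pi}+o(1)\qquad(t\to0).\]
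Set $q=e^{-\pi/\sqrt{6d}}$. Let $\lambda$ be a random partition with parts at most $d$, whose multiplicities $Z_1,\ldots,Z_d$ are independent with $\Pr(Z_j=i)=(1-q^j)q^{ij}$. All partitions of $d$ are equally likely. For large $d$,
\[\Pr(|\lambda|=d)\geq p(d)q^d/\Pi(q)\geq1/d.\]

Put $f(\lambda)=\min_{\mu\in S}|\lambda\setminus\mu|$. Then $\Pr(f=0)\geq d^{-C_1-1}$, and changing $Z_j$ by $i$ changes $f$ by at most $j|i|$.

Reveal the $Z_j$ one at a time. Given the earlier variables, the $j$th increment of the conditional expectation of $f$ has the form $\phi(Z_j)-\mathbb E\phi(Z_j)$, where $\phi$ has Lipschitz constant at most $j$. If $Z_j'$ is an independent copy of $Z_j$, then Jensen's inequality and symmetry give
\[\mathbb E\,e^{\pm\theta(\phi(Z_j)-\mathbb E\phi(Z_j))}\leq\mathbb E\cosh\big(\theta(\phi(Z_j)-\phi(Z_j'))\big)\leq\mathbb E\,e^{\theta j(Z_j-Z_j')}.\]
Take $\theta=d^{-3/4}$ and multiply over $j$. Each factor on the right is at least one, so extending the product to all $j$ gives
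\[\mathbb E\,e^{\pm\theta(f-\mathbb Ef)}\leq\frac{\Pi(qe^\theta)\,\Pi(qe^{-\theta})}{\Pi(q)^2}=O(1).\]
Hence, for every $u>0$,
\[\Pr(f=0)\Pr(f>u)\leq e^{-\theta u}\;\mathbb E\,e^{-\theta f}\;\mathbb E\,e^{\theta f}=O(e^{-\theta u}).\]
The proportion of partitions of $d$ with $f>u$ is therefore $O(d^{C_1+2}e^{-\theta u})$. Taking $u=(C_1+4)d^{3/4}\log d$ completes the proof.

\end{document}
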